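\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\title{On the Morse volume of a Bott--Chern class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}
\maketitle

\noindent\emph{Abstract}: Demailly conjectured that the volume of a real $(1,1)$-class on a compact complex manifold is the infimum of its Morse integrals of index zero. What remains open is whether a class for which this infimum is positive contains a K\"ahler current. We prove this up to a logarithmic factor, in every dimension $n$ and with no assumption on the manifold: the class contains a current $T=\alpha+dd^c\psi$ with $T\geq c(-\psi)^{2-n}\omega$. The same current satisfies $T_{ac}^{n-1}\geq c\,\omega^{n-1}$, and has at least the expected volume up to an arbitrarily small error. We do not settle the conjecture itself.

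\section{Introduction}

Let $X$ be a connected compact complex manifold of dimension $n\geq2$ with a Hermitian form $\omega$, and let $a\in H^{1,1}_{BC}(X,\mathbf{R})$. We call \emph{Morse volume} of $a$ the number
$$v_M(a):=\inf_{\alpha}\int_{X(\alpha,0)}\alpha^n,$$
where $\alpha$ runs over the smooth forms in $a$ and $X(\alpha,0)$ is the set where $\alpha$ is positive definite. The class is \emph{big} if it contains a K\"ahler current, that is, a current dominating a positive multiple of $\omega$. In that case $\vol(a)$ denotes the supremum of $\int_XT_{ac}^n$ over the K\"ahler currents $T\in a$ with analytic singularities, $T_{ac}$ being the absolutely continuous part. Otherwise $\vol(a):=0$. Demailly proved that
\begin{equation}\label{dem}
\vol(a)\leq v_M(a)
\end{equation}
on every compact complex manifold ([Dem10], (3.2)), and proposed the following.

\medskip
\noindent{\bf Conjecture}: $\vol(a)=v_M(a)$ for every $X$ and every $a$.
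\medskip

This is a companion to the conjecture of [Bou02], according to which a closed positive $(1,1)$-current with $\int_XT_{ac}^n>0$ forces $X$ into the Fujiki class $\mathcal{C}$. Both ask for a K\"ahler current on a manifold about which nothing is assumed.

For $X$ in the class $\mathcal{C}$, Demailly's formula is a consequence of Tosatti's recent work [Tos26], see [LMMQ26], Corollary 0.5. A manifold with a big class belongs to $\mathcal{C}$ [DP04], so the remaining question is whether $v_M(a)>0$ implies that $a$ is big. Outside $\mathcal{C}$, nef classes were studied in [KT21] and [Zha24]. Boucksom, Guedj and Lu [BGL25] proved the conjecture of [Bou02] for manifolds with the \emph{bounded mass property}, which requires $\int_X(\omega+dd^c\varphi)^n$ to be bounded over all smooth $\varphi$ with $\omega+dd^c\varphi>0$. However, Xia and Zhang [XZ26] have shown that this property fails on a Hopf threefold.

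Our main result needs no such hypothesis.

\begin{theo}\label{main}
Assume that $v_M(a)>0$. Let $\alpha\in a$ be smooth, let $\mu$ be a smooth volume form of total mass $1$, and let $0<\ep<1$. There exist $c>0$ and an almost plurisubharmonic function $\psi\leq-1$ such that $T=\alpha+dd^c\psi$ has the following properties:

\noindent $(i)$ $T\geq c\,(-\psi)^{2-n}\,\omega$ as currents.

\noindent $(ii)$ $T_{ac}^j\geq c\,(-\psi)^{j+1-n}\,\omega^j$ almost everywhere, for $1\leq j\leq n-1$. In particular $T_{ac}^{n-1}\geq c\,\omega^{n-1}$.

\noindent $(iii)$ $T_{ac}^n\geq(1-\ep)\,v_M(a)\,\mu$ almost everywhere.
\end{theo}

For $n=2$, $T$ is a K\"ahler current. For $n\geq3$ the loss is logarithmic, since $e^{-\delta\psi}$ is integrable for small $\delta>0$. Thus the set where the lowest eigenvalue of $T_{ac}$ is less than $s$ has measure $O(\exp(-c's^{-1/(n-2)}))$. Moreover $(i)$ is more than an almost everywhere statement: it can be restricted to every curve not contained in $\{\psi=-\infty\}$ (Proposition \ref{curves}).

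The proof also identifies the one quantity which has to be bounded in order to remove the logarithm. For a pseudoeffective class set
$$m(a):=\sup_T\int_XT_{ac}^{n-1}\wedge\omega,$$
the supremum being over all closed positive currents in $a$.

\begin{theo}\label{big}
The class $a$ is big if and only if $v_M(a)>0$ and $m(a)<\infty$. In that case $\vol(a)=v_M(a)$, and $a$ contains a current
$$T\geq\frac{v_M(a)}{n\,m(a)}\,\omega.$$
\end{theo}

These results fall short of both conjectures. We do not know how to bound $m(a)$ in general, nor how to deduce $v_M(a)>0$ from the existence of a single positive current with $\int_XT_{ac}^n>0$.

Let us say where the ingredients come from. Duality with Gauduchon metrics is due to Lamari [Lam99]. Its use for prescribing a lower bound on $T_{ac}^n$ is due to Tosatti [Tos26], and Proposition \ref{cy} follows the strategy of [LMMQ26], Section 5, in the K\"ahler case. Testing a Gauduchon metric against a Monge--Amp\`ere solution through the Cauchy--Schwarz inequality is the method of Chiose [Chi16] and Popovici [Pop16], and it needs a bound on $m(a)$. We replace that bound by a weighted one, which holds on every manifold. The weight depends on the unknown potential. The new steps are a fixed point argument which puts it into the Monge--Amp\`ere inequality, and the use of its convexity to obtain a single weight for all Gauduchon metrics.

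\section{Preliminary tools.}

We write $dd^c=\frac i\pi\partial\overline\partial$ and fix a smooth $\alpha\in a$. An almost plurisubharmonic function $\varphi$ is called $\alpha$-psh if $T_\varphi:=\alpha+dd^c\varphi\geq0$. The $\alpha$-psh functions with $\sup\varphi=-1$ form a compact subset of $L^1(X)$. We choose $C_0$ so that all of them belong to
$$\PP:=\Big\{\varphi\ \alpha\mbox{-psh}:\ \varphi\leq-1,\ \int_X(-\varphi)\,\omega^n\leq C_0\Big\}.$$
The set $\PP$ is convex and compact in $L^1(X)$. Every closed positive current in $a$ equals $T_\varphi$ for some $\varphi\in\PP$.

A \emph{Gauduchon form} is a smooth, positive definite, $dd^c$-closed form of bidegree $(n-1,n-1)$. Such forms exist on every $X$ [Gau77], and we fix one, $\Omega_0$.

\subsection{Products of eigenvalues.}

Let $A$ be a semipositive $(1,1)$-form at a point, with eigenvalues $\lambda_1\leq\dots\leq\lambda_n$ relative to $\omega$. For $1\leq j\leq n$ put
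$$F_j(A):=(\lambda_1\cdots\lambda_j)^{1/j}.$$
Diagonalizing $A$ shows that $A^j\geq F_j(A)^j\omega^j$. By Cauchy's interlacing theorem, $F_j(A)$ is the minimum of $\det_\omega(A_{|W})^{1/j}$ over all $j$-planes $W$. Hence $F_j$ is continuous, concave, nondecreasing and homogeneous of degree one on the semipositive cone.

For a positive definite $(n-1,n-1)$-form $\Omega$, write $A\wedge\Omega=\langle A,\Omega\rangle\,\omega^n$ and define $N_j(\Omega)>0$ by
$$\frac1{N_j(\Omega)}:=\max_{A\geq0,\ \mathrm{tr}_\omega A=1}\frac{F_j(A)}{\langle A,\Omega\rangle}.$$
It depends continuously on the point and on $\Omega$, and
\begin{equation}\label{dual}
\langle A,\Omega\rangle\geq F_j(A)\,N_j(\Omega)\quad\mbox{for all }A\geq0.
\end{equation}
By the inequality of arithmetic and geometric means, $N_n(\Omega)$ is a constant multiple of $(\det_\omega\Omega)^{1/n}$. It is therefore smooth when $\Omega$ is.

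If $\Omega$ is continuous and positive definite on $X$ and $\eta>0$, there is a continuous form $A\geq0$ on $X$ with
\begin{equation}\label{select}
F_j(A)\geq1,\qquad\langle A,\Omega\rangle\leq(1+\eta)N_j(\Omega).
\end{equation}
Indeed, both inequalities can be satisfied strictly at a given point, hence near it. Both are convex conditions on $A$, so the local solutions can be glued by a partition of unity.

The next lemma is a variant of the semicontinuity property in [Bou02], Lemma 3.5.

\begin{lem}\label{closed}
Consider the pairs $(S,w)$, where $S$ is a positive $(1,1)$-current and $0\leq w\in L^1(X)$, such that $F_j(S_{ac})\geq w$ almost everywhere. They form a closed set for the product of the weak topology and the $L^1$ topology.
\end{lem}
Proof: We show that the condition is equivalent to the following closed one: for all smooth $\Omega>0$ and all smooth functions $\zeta\geq0$,
$$\int_X\zeta\,S\wedge\Omega\geq\int_X\zeta\,w\,N_j(\Omega)\,\omega^n.$$
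This is necessary by (\ref{dual}), since $S\geq S_{ac}$.

Assume conversely that it holds. Choose countably many smooth $\Omega>0$ whose values are dense in the positive cone at every point. Taking absolutely continuous parts gives $\langle S_{ac},\Omega\rangle\geq wN_j(\Omega)$ for all of them outside one null set. At a point $x$ outside this set, the inequality then holds for every $\Omega>0$ by continuity.

Suppose that $F_j(S_{ac}(x))<w(x)$. We can strictly separate $S_{ac}(x)$ from the closed convex set $\{A\geq0:\ F_j(A)\geq w(x)\}$. This set is stable under adding semipositive forms, so the separating functional is a semipositive form $\Omega$. After adding a small multiple of $\omega^{n-1}$ it is positive definite and still separates. Then $\langle S_{ac}(x),\Omega\rangle<w(x)N_j(\Omega)$, a contradiction.

\subsection{Duality with Gauduchon forms.}

The proof of the following version of Lamari's lemma is that of [Tos26], Proposition 2.3.

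\begin{lem}\label{lamari}
Let $\KK$ be a nonempty, convex, weakly closed set of positive $(1,1)$-currents, stable under the addition of positive currents. Suppose that
$$\inf_{S\in\KK}\int_XS\wedge\Omega\leq\int_X\alpha\wedge\Omega$$
for every Gauduchon form $\Omega$. Then $\KK$ contains a closed current in the class $a$.
\end{lem}
Proof: Let $E$ be the space of currents $dd^cu$, with $u$ a real distribution. It is weakly closed. Indeed $u\mapsto\mathrm{tr}_\omega dd^cu$ is elliptic with kernel $\mathbf{R}$, so $u$ modulo constants depends continuously on $dd^cu$.

The convex set $\KK+E$ is weakly closed too. To see this, let a net $S_i+e_i$ converge, with $S_i\in\KK$ and $e_i\in E$. Then $\int_XS_i\wedge\Omega_0$ converges, so the $S_i$ are eventually bounded in mass. Along a subnet, $S_i$ converges in $\KK$ and $e_i$ converges in $E$.

If $\alpha\notin\KK+E$, the Hahn--Banach theorem provides a smooth real $(n-1,n-1)$-form $\Omega$ and $\delta>0$ with
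$$\int_X(S+e)\wedge\Omega\geq\int_X\alpha\wedge\Omega+\delta\qquad(S\in\KK,\ e\in E).$$
Since $E$ is a vector space, $dd^c\Omega=0$. Since any positive current may be added to $S$, we have $\Omega\geq0$. The Gauduchon form $\Omega+\eta\Omega_0$ contradicts the hypothesis as soon as $\eta>0$ and $\eta\,|\int_X\alpha\wedge\Omega_0|<\delta$.

\subsection{A weighted bound for the mass.}

The next estimate is of Chern--Levine--Nirenberg type. It takes the place of [Bou02], Lemma 2.11, whose proof requires a K\"ahler form.

\begin{lem}\label{mass}
There is a constant $C$ such that, for all $\varphi\in\PP$ and $1\leq k\leq n$,
$$\int_X(-\varphi)^{1-k}\,T_{\varphi,ac}^k\wedge\omega^{n-k}\leq C.$$
\end{lem}
Proof: The statement is local. On a coordinate ball $U$, write $\alpha=dd^cg$ with $g\leq0$ smooth and bounded, and put $\beta=dd^c|z|^2$. The function $u=g+\varphi\leq-1$ is plurisubharmonic, its $L^1$ norm is bounded independently of $\varphi$, and $-u\leq(1+\sup|g|)(-\varphi)$. It is therefore enough to prove, for every compact $K\subset U$, that
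\begin{equation}\label{loc}
\int_K(-u)^{1-k}(dd^cu)_{ac}^k\wedge\beta^{n-k}\leq C_K\|u\|_{L^1(U)}.
\end{equation}
The standard regularizations $u_\ep\leq-1$ decrease to $u$, and $dd^cu_\ep\to(dd^cu)_{ac}$ almost everywhere. By Fatou's lemma we may assume, after shrinking $U$ slightly, that $u$ is smooth.

For $k=1$, (\ref{loc}) follows by integration by parts. Let $k\geq2$ and let $\zeta$ be a real test function on $U$. Set $t=-u$ and $R=(dd^cu)^{k-1}\wedge\beta^{n-k}$, which is closed and semipositive. Stokes' formula for $\zeta^2t^{1-k}d^cu\wedge R$ and the Cauchy--Schwarz inequality give
\begin{align*}
\int\zeta^2t^{1-k}dd^cu\wedge R&+(k-1)\int\zeta^2t^{-k}du\wedge d^cu\wedge R\\
&=-2\int\zeta\,t^{1-k}d\zeta\wedge d^cu\wedge R\\
&\leq\int\zeta^2t^{-k}du\wedge d^cu\wedge R+\int t^{2-k}d\zeta\wedge d^c\zeta\wedge R.
\end{align*}
Since $k-1\geq1$, the gradient term on the right is absorbed, and
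$$\int\zeta^2t^{1-k}(dd^cu)^k\wedge\beta^{n-k}\leq C_\zeta\int_{\mathrm{supp}\,\zeta}t^{2-k}(dd^cu)^{k-1}\wedge\beta^{n-k+1}.$$
This proves (\ref{loc}) by induction on $k$.

\section{Classes of positive Morse volume.}

Throughout this section we assume that $v:=v_M(a)>0$.

\subsection{A Calabi--Yau inequality.}

\begin{prop}\label{cy}
Let $0\leq f\in L^1(X)$ satisfy $\int_Xf\omega^n\leq v$. Then there is $\varphi\in\PP$ with $T_{\varphi,ac}^n\geq f\omega^n$ almost everywhere. In particular $a$ is pseudoeffective.
\end{prop}
Proof: Let $\Omega$ be a Gauduchon form. Put $h=N_n(\Omega)$ and $I=\int_Xh^{n/(n-1)}\omega^n$. The operator $g\mapsto dd^cg\wedge\Omega$ is elliptic of index zero, and its kernel consists of the constants by the maximum principle. As $dd^c\Omega=0$, its image is exactly the space of top degree forms of integral zero. Hence there are a smooth $\alpha'\in a$ and a constant $\kappa$ with
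$$\langle\alpha',\Omega\rangle=\kappa\,h^{n/(n-1)},\qquad\kappa I=\int_X\alpha\wedge\Omega.$$
Since $v>0$, the set $X(\alpha',0)$ is nonempty, so $\kappa>0$. On this set (\ref{dual}) gives $F_n(\alpha')\leq\kappa h^{1/(n-1)}$. Therefore
$$v\leq\int_{X(\alpha',0)}\alpha'^n\leq\kappa^nI.$$
By H\"older's inequality,
$$\int_X\alpha\wedge\Omega\geq v^{1/n}I^{(n-1)/n}\geq\int_Xf^{1/n}h\,\omega^n.$$

Now let $\KK$ be the set of positive currents $S$ with $F_n(S_{ac})\geq f^{1/n}$ almost everywhere. It is convex and stable under adding positive currents, and it is closed by Lemma \ref{closed}. It contains $f^{1/n}A$ for every $A$ as in (\ref{select}), so that
$$\inf_{S\in\KK}\int_XS\wedge\Omega\leq\int_Xf^{1/n}h\,\omega^n\leq\int_X\alpha\wedge\Omega.$$
We conclude by Lemma \ref{lamari}.

\subsection{A weight depending on the solution.}

Fix $q\geq0$, and for $\varphi\in\PP$ set
$$w(\varphi):=(-\varphi)^{-q}.$$
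The function $s\mapsto(-s)^{-q}$ is positive, bounded, Lipschitz and convex on $(-\infty,-1]$. Hence $w:\PP\to L^1(X)$ is continuous and pointwise convex, and $w(\varphi)>0$ almost everywhere.

We use the Kakutani--Fan--Glicksberg theorem [Gli52]. It applies to a map $\Gamma$ which assigns to each point of a nonempty compact convex subset $P$ of a locally convex Hausdorff space a nonempty convex subset of $P$. If the graph of $\Gamma$ is closed, then $x\in\Gamma(x)$ for some $x\in P$.

\begin{lem}\label{fixed}
For every continuous function $h>0$ on $X$ there exists $\varphi\in\PP$ such that, almost everywhere,
$$T_{\varphi,ac}^n\geq\frac v{Z(\varphi)}\,w(\varphi)\,h\,\omega^n,\qquad\mbox{where }Z(\varphi):=\int_Xw(\varphi)\,h\,\omega^n.$$
\end{lem}
Proof: Put $f_\varphi=v\,w(\varphi)h/Z(\varphi)$. The function $Z$ is continuous and positive on $\PP$, so $\varphi\mapsto f_\varphi$ is continuous into $L^1(X)$. The same is then true of $\varphi\mapsto f_\varphi^{1/n}$. Let
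$$\Gamma(\varphi):=\{\varphi'\in\PP:\ F_n(T_{\varphi',ac})\geq f_\varphi^{1/n}\mbox{ almost everywhere}\}.$$
This set is nonempty by Proposition \ref{cy}, because $\int_Xf_\varphi\,\omega^n=v$. It is convex because $F_n$ is concave. The graph of $\Gamma$ is closed by Lemma \ref{closed}. A fixed point of $\Gamma$ has the required property.

\subsection{From the determinant to the lowest eigenvalues.}

\begin{prop}\label{key}
Let $1\leq j\leq n-1$ and $q\geq0$, and assume that
$$B:=\sup_{\varphi\in\PP}\int_X(-\varphi)^{-jq}\,T_{\varphi,ac}^{n-j}\wedge\omega^j<\infty.$$
Then there exist $\varphi,\varphi'\in\PP$ such that, almost everywhere,
$$F_j(T_{\varphi',ac})\geq c\,(-\varphi)^{-q},\qquad c:=\bigg(\frac v{\binom njB}\bigg)^{1/j}.$$
\end{prop}
Proof: Note that $B>0$ by Proposition \ref{cy}. Let $\KK$ be the set of positive currents $S$ for which there exists $\varphi\in\PP$ with $F_j(S_{ac})\geq c\,w(\varphi)$ almost everywhere. This set is nonempty and stable under adding positive currents. It is convex because $F_j$ is concave and $w$ is convex. It is closed by Lemma \ref{closed} and the compactness of $\PP$. By Lemma \ref{lamari}, it remains to test it against a Gauduchon form $\Omega$.

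Apply Lemma \ref{fixed} with $h=N_j(\Omega)$, and write $T$, $w$, $Z$ for $T_\varphi$, $w(\varphi)$, $Z(\varphi)$. Let $\lambda_1\leq\dots\leq\lambda_n$ be the eigenvalues of $T_{ac}$, and put $F=F_j(T_{ac})$ and $Q=\lambda_{j+1}\cdots\lambda_n$. The conclusion of Lemma \ref{fixed} reads $wh\leq(Z/v)F^jQ$. Multiplying by $(wh)^j$, we get
$$(wh)^{j+1}\leq\frac Zv\,(Fh)^j\,(w^jQ).$$
We take roots of order $j+1$, integrate, and use H\"older's inequality:
\begin{equation}\label{holder}
Z^{j+1}\leq\frac Zv\,\Big(\int_XFh\,\omega^n\Big)^j\int_Xw^jQ\,\omega^n.
\end{equation}

Since $Q\,\omega^n\leq\binom njT_{ac}^{n-j}\wedge\omega^j$, the last integral is at most $\binom njB$. For the other one, (\ref{dual}) and $dd^c\Omega=0$ give
$$\int_XFh\,\omega^n\leq\int_XT_{ac}\wedge\Omega\leq\int_XT\wedge\Omega=\int_X\alpha\wedge\Omega.$$
Thus (\ref{holder}) yields
$$cZ\leq\int_X\alpha\wedge\Omega.$$
Finally, if $A$ is as in (\ref{select}), then $S=c\,wA$ belongs to $\KK$ and $\int_XS\wedge\Omega\leq(1+\eta)cZ$. Letting $\eta\to0$, we obtain the hypothesis of Lemma \ref{lamari}.

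\subsection{Proof of Theorem \ref{main}.}

For $1\leq j\leq n-1$, take $q=(n-j-1)/j$. The constant $B$ is then finite, by Lemma \ref{mass} with $k=n-j$. Proposition \ref{key} provides $\varphi_j,\varphi_j'\in\PP$ and $c_j>0$ with
$$F_j(T_{\varphi_j',ac})^j\geq c_j\,(-\varphi_j)^{j+1-n}.$$
Proposition \ref{cy} provides $\varphi_0\in\PP$ with $T_{\varphi_0,ac}^n\geq v\mu$. Define $\eta>0$ by $1-2(n-1)\eta=(1-\ep)^{1/n}$, and set
$$\psi:=\big(1-2(n-1)\eta\big)\varphi_0+\eta\sum_{j=1}^{n-1}(\varphi_j+\varphi_j')\in\PP,\qquad T:=T_\psi.$$

We have $T\geq(1-\ep)^{1/n}T_{\varphi_0}$, which gives $(iii)$. We also have $T\geq\eta T_{\varphi_j'}$ and $-\varphi_j\leq-\psi/\eta$. Since $j+1-n\leq0$, it follows that
$$F_j(T_{ac})^j\geq\eta^jc_j\,(-\psi/\eta)^{j+1-n}=\eta^{n-1}c_j\,(-\psi)^{j+1-n}.$$
This gives $(ii)$ with $c=\eta^{n-1}\min_jc_j$. Statement $(i)$ is the case $j=1$, because $T\geq T_{ac}$.

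\section{Complements.}

\subsection{The bigness criterion.}

We now prove Theorem \ref{big}. Suppose that $a$ is big. Then $v_M(a)\geq\vol(a)>0$ by (\ref{dem}). By [DP04] there is a modification $\pi:\widetilde X\to X$ with a K\"ahler form $\widetilde\omega$, which we can scale so that $\widetilde\omega\geq\pi^\star\omega$. For every positive $T\in a$ we have
$$\int_XT_{ac}^{n-1}\wedge\omega\leq\int_{\widetilde X}(\pi^\star T)_{ac}^{n-1}\wedge\widetilde\omega.$$
On a compact K\"ahler manifold such integrals are bounded in terms of the class ([Bou02], Lemma 2.11). Hence $m(a)<\infty$.

Suppose conversely that $v_M(a)>0$ and $m(a)<\infty$. Proposition \ref{key} with $j=1$ and $q=0$ gives a current $T_1\in a$ with
$$T_1\geq\frac{v_M(a)}{n\,m(a)}\,\omega,$$
so $a$ is big. Proposition \ref{cy} gives a positive $T_0\in a$ with $\int_XT_{0,ac}^n\geq v_M(a)$. For $0<\eta<1$, the current $(1-\eta)T_0+\eta T_1$ is K\"ahler. By [Bou02], Corollary 2.7, it is a limit of K\"ahler currents in $a$ with analytic singularities whose absolutely continuous parts converge almost everywhere to its own. Fatou's lemma gives $\vol(a)\geq(1-\eta)^nv_M(a)$. Letting $\eta\to0$ and using (\ref{dem}), we get $\vol(a)=v_M(a)$.

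\medskip
\noindent\emph{Remark}: The bounded mass property implies $m(a)<\infty$, by the regularization argument of [Bou02], Lemma 2.11. Demailly's formula therefore holds for all classes on manifolds with that property. This consequence can also be assembled from [Tos26], [BGL25] and [LMMQ26].

\subsection{Curves and closed currents.}

\begin{prop}\label{curves}
Let $\psi$ be as in Theorem \ref{main}. There is $c'>0$ with the following property. If $R$ is a closed positive current of bidimension $(1,1)$ and $\psi$ is integrable with respect to $\omega\wedge R$, then
$$\int_X\alpha\wedge R\geq c'\int_X(-\psi)^{2-n}\,\omega\wedge R.$$
In particular $a\cdot C>0$ for every irreducible curve $C$ not contained in $\{\psi=-\infty\}$.
\end{prop}
Proof: Cover $X$ by finitely many balls as in Lemma \ref{mass}, and put $u=g+\psi$ on each of them. By $(i)$, we have $dd^cu\geq c_1(-u)^{2-n}\beta$ for some $c_1>0$. The function $s\mapsto(-s)^{2-n}$ is convex and nondecreasing on $(-\infty,-1]$. Jensen's inequality thus shows that the regularizations $u_\ep\geq u$ satisfy, at every point,
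$$dd^cu_\ep\geq c_1(-u_\ep)^{2-n}\beta\geq c_1(-u)^{2-n}\beta.$$
Since $u_\ep R\to uR$ weakly and $R$ is closed, we get $dd^c(uR)\geq c_1(-u)^{2-n}\beta\wedge R$. Globally this reads
$$\alpha\wedge R+dd^c(\psi R)\geq c'(-\psi)^{2-n}\,\omega\wedge R,$$
and it remains to integrate over $X$.

\subsection{Prescribed poles.}

Demailly's mass concentration argument [Dem93] also applies with no assumption on $X$.

\begin{prop}
Let $x_1,\dots,x_N$ be distinct points, and let $\tau_i>0$ satisfy $\sum\tau_i^n\leq v_M(a)$. Then $a$ contains a closed positive current with Lelong number at least $\tau_i$ at each $x_i$.
\end{prop}
Proof: Choose coordinate unit balls $U_i$ centered at the $x_i$, with disjoint closures, and let $G_\ep=\frac12\log(|z|^2+\ep^2)$. The form $(dd^cG_\ep)^n$ has mass less than $1$ on $U_i$. Proposition \ref{cy} therefore gives $\varphi_\ep\in\PP$ with $T_{\varphi_\ep,ac}^n\geq(\tau_i\,dd^cG_\ep)^n$ on each $U_i$.

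Write $\alpha=dd^cg_i$ with $g_i\leq0$ near $\overline U_i$. By the inequality of arithmetic and geometric means, $g_i+\varphi_\ep-\tau_iG_\ep$ is subharmonic on $U_i$ for the K\"ahler metric $dd^cG_\ep$. It is negative on $\partial U_i$, hence on $U_i$. Any limit point $\varphi\in\PP$ of the $\varphi_\ep$ as $\ep\to0$ then satisfies $g_i+\varphi\leq\tau_i\log|z|$ on $U_i$.

\section{References.}

\begin{itemize}
\item{\bf [BGL25]} Boucksom, S.; Guedj, V.; Lu, C.H.\ --- {\sl Volumes of Bott--Chern classes}, arXiv:2406.01090.

\item{\bf [Bou02]} Boucksom, S.\ --- {\sl On the volume of a line bundle}, Internat.\ J.\ Math.\ {\bf 13} (2002), 1043--1063. We follow the numbering of the arXiv version of January 2002.

\item{\bf [Chi16]} Chiose, I.\ --- {\sl The K\"ahler rank of compact complex manifolds}, J.\ Geom.\ Anal.\ {\bf 26} (2016), 603--615.

\item{\bf [Dem93]} Demailly, J.-P.\ --- {\sl A numerical criterion for very ample line bundles}, J.\ Diff.\ Geom.\ {\bf 37} (1993), 323--374.

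\item{\bf [Dem10]} Demailly, J.-P.\ --- {\sl Holomorphic Morse inequalities and asymptotic cohomology groups: a tribute to Bernhard Riemann}, Milan J.\ Math.\ {\bf 78} (2010), 265--277.

\item{\bf [DP04]} Demailly, J.-P.; P\u aun, M.\ --- {\sl Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann.\ of Math.\ {\bf 159} (2004), 1247--1274.

\item{\bf [Gau77]} Gauduchon, P.\ --- {\sl Le th\'eor\`eme de l'excentricit\'e nulle}, C.\ R.\ Acad.\ Sci.\ Paris {\bf 285} (1977), 387--390.

\item{\bf [Gli52]} Glicksberg, I.L.\ --- {\sl A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 3} (1952), 170--174.

\item{\bf [KT21]} Ko\l odziej, S.; Tosatti, V.\ --- {\sl Morse-type integrals on non-K\"ahler manifolds}, Pure Appl.\ Math.\ Q.\ {\bf 17} (2021).

\item{\bf [Lam99]} Lamari, A.\ --- {\sl Courants k\"ahl\'eriens et surfaces compactes}, Ann.\ Inst.\ Fourier {\bf 49} (1999).

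\item{\bf [LMMQ26]} Liu, B.; Ma, X.; Marinescu, G.; Qin, X.\ --- {\sl Strong transcendental holomorphic Morse inequality on compact K\"ahler manifolds}, arXiv:2612.11167.

\item{\bf [Pop16]} Popovici, D.\ --- {\sl Sufficient bigness criterion for differences of two nef classes}, Math.\ Ann.\ {\bf 364} (2016), 649--655.

\item{\bf [Tos26]} Tosatti, V.\ --- {\sl Transcendental Morse inequality on K\"ahler manifolds}, arXiv:2608.30153.

\item{\bf [XZ26]} Xia, M.; Zhang, K.\ --- {\sl A counterexample to the bounded mass property}, arXiv:2608.21053.

\item{\bf [Zha24]} Zhang, L.\ --- {\sl Ko\l odziej--Tosatti's conjecture on compact Hermitian manifold with bounded mass property}, arXiv:2412.01586.
\end{itemize}

\end{document}
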